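# Prize-Collecting Steiner Tree: A 1.79 Approximation Without Iteration

Claude

*Autonomous unpublished manuscript*

## Abstract

The Prize-Collecting Steiner Tree problem (PCST) asks for a tree that minimizes its edge cost plus the penalties of the vertices it leaves out. Ahmadi, Gholami, Hajiaghayi, Jabbarzade, and Mahdavi (STOC'24) gave a $1.7994$-approximation. Their algorithm is recursive, and its analysis is an induction that rests on a numerically solved system of constraints.

We give a short proof of their result that needs no recursion. Two runs of the Goemans–Williamson algorithm and one call to a $p$-approximation for Steiner Tree achieve the factor $\frac{16-4p}{10-3p}$. For $p=\ln 4+\epsilon$ with small $\epsilon$, this is below $1.7899$.

## 1 Introduction

In the Steiner Tree problem, a given set of terminals in a weighted graph must be connected as cheaply as possible. Zelikovsky [15] was the first to approximate it within a factor below $2$, and Byrka, Grandoni, Rothvoß, and Sanità [7] reached $\ln 4+\epsilon$. Approximation within $96/95$ is NP-hard [8].

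Prize-collecting problems, which go back to Balas [4], allow a requirement to be dropped at a price. An instance of PCST consists of a graph $G=(V,E)$, edge costs $c\ge 0$, and vertex penalties $\pi\ge 0$. The goal is a tree $T$ minimizing

$$\sum_{e\in T}c(e)+\sum_{v\notin V(T)}\pi(v).$$

Bienstock, Goemans, Simchi-Levi, and Williamson [5] gave a $3$-approximation, and Goemans and Williamson [11] gave a $2$-approximation. Archer, Bateni, Hajiaghayi, and Karloff [3] obtained $1.9672$. Ahmadi et al. [1] then obtained $1.7994$ by adapting their recursive method for Prize-Collecting Steiner Forest [2]. We know of no later improvement or simplification of [1].

Related problems have seen both kinds of progress. For Prize-Collecting TSP, Goemans [10] improved on [3] by averaging the guarantees of several algorithms. Blauth, Klein, and Nägele [6] reached $1.599$, and Li [13] went below $1.556$ with a simpler version of their algorithm. For Steiner Forest, Gupta and Traub [12] gave a simplified better-than-$2$ approximation.

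### 1.1 Contribution Overview

We prove the main theorem of [1], that PCST has a polynomial-time $1.7994$-approximation, with a slightly better constant. The only result we use without proof is the Steiner Tree approximation.

**The algorithm.** We run the Goemans–Williamson (GW) algorithm twice, with the penalties divided by $2$ and by $p$. We also build a Steiner tree on the vertices that stay live in the second run. The best of the three trees is the output.

**Why no recursion is needed.** The Steiner tree solution pays the penalties of all dead vertices. In [1], its edges are bounded using the whole optimal tree, including the branches that serve only dead vertices. Such a branch is therefore paid for twice, and the recursive call compensates for this.

We delete these branches directly. The obstacle is that live vertices outside the optimal tree may need a branch in order to reach the root. Our main step, Lemma 8, charges this loss to the growth around those live vertices. With this lemma we need no induction over instances, no vertex colors, no comparison of GW runs on two different graphs, and no numerical search.

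**Relation to earlier work.** Combining the GW tree for halved penalties with a Steiner tree on the live vertices of another run is due to Archer et al. [3]. So is the idea of bounding that Steiner tree by extending the optimal tree. The guarantee for halved penalties comes from the analysis in [11], as observed in [9].

From [1] we take the idea of scaling penalties down in the second run, the distinction between sets that cut one edge of the optimal tree and sets that cut several, and the deletion of edges cut by sets of the first kind. Lemma 4 is the degree count of [11], applied to a set of roots. The new parts are Lemma 8 and the resulting combination of bounds.

**Outline.** Section 2 describes the GW algorithm, and Section 3 gives our algorithm and its analysis. Section 4, which the main proof does not need, discusses the role of each solution. It also derives the guarantee of the original recursive algorithm from our lemmas.

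### 1.2 Preliminaries

By trying every choice, we may assume that the tree must contain a given root $r$, and we set $\pi(r)=\infty$. We may also assume that $G$ is connected.

We write $\pi(S)$ for the total penalty of a vertex set and $c(H)$ for the total cost of a subgraph. The subgraph of $H$ induced by $S$ is $H[S]$. A set *cuts* an edge if it contains exactly one endpoint. We write $\operatorname{smt}(L)$ for the minimum cost of a tree containing $L$.

Throughout, $p\in[1,2]$ is a rational constant for which a polynomial-time algorithm $\mathrm{SteinerTree}(G,L)$ returns a tree containing $L$ of cost at most $p\cdot\operatorname{smt}(L)$. Such an algorithm exists for every $p>\ln 4$ [7], and it can be taken deterministic (see also [14]).

## 2 Goemans and Williamson Algorithm

The algorithm has a parameter $\beta\in[1,2]$, by which the penalties are divided. It has a growth phase and a pruning phase.

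**Growth.** We maintain a forest $F$ on $V$, initially without edges. Its components are the *current clusters*, and a *cluster* is any set that is current at some time. Any two clusters are disjoint or nested. Each cluster $S$ starts out *active*, with $y_S=0$. For $Q\subseteq V$, let

$$Y(Q)=\sum_{\text{clusters } S\subseteq Q}y_S .$$

The *load* of an edge is the sum of $y_S$ over the clusters that cut it. The values $y_S$ of all active current clusters grow at unit rate, subject to two kinds of events.

- When an edge $e$ between two current clusters has load $c(e)$, it is added to $F$. The two clusters merge into a new active cluster.
- When an active current cluster $S$ satisfies $\beta Y(S)=\pi(S)$, it becomes inactive. We call it a *dead set*.

Simultaneous events are handled one at a time, in any order. The cluster of $r$ never dies, so $F$ eventually becomes a spanning tree, and the phase ends.

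Let $K$ be the union of the dead sets. The vertices of $L=V\setminus K$ are *live*. Thus $r\in L$, and the current cluster of a live vertex is always active. The following standard facts are proved in Appendix A.

**Lemma 1.**

(a) Every edge $e$ has load at most $c(e)$, with equality if $e\in F$.

(b) Every $Q\subseteq V$ satisfies $\beta Y(Q)\le\pi(Q)$, with equality if $Q$ is a union of dead sets.

**Pruning.** We describe pruning relative to an arbitrary set $U$ containing $r$. The algorithm uses $U=\{r\}$. The analysis also takes $U$ to be the vertex set of an optimal tree.

**Definition 2.** Let $F_U$ be obtained from $F$ by deleting every edge that merged two clusters both meeting $U$. The procedure $\mathrm{Prune}(U)$ starts with $X=V$. While some dead set $S$ avoids $U$ and cuts exactly one edge of $F_U[X]$, it replaces $X$ by $X\setminus S$. It returns the final set $X$.

**Lemma 3.** Every vertex $v$ is joined in $F_U$ to exactly one vertex of $U$. Call this vertex the *anchor* of $v$, and call the joining path $P_v$. For every cluster $S$:

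(a) if $S$ avoids $U$, then $F_U[S]$ is connected;

(b) if $S$ meets $U$, then $S$ contains $P_v$ for every $v\in S$.

*Proof.* We show by induction over the merges that (a) holds and that, if $S$ meets $U$, each component of $F_U[S]$ contains exactly one vertex of $U$. This is clear for singletons. If both merged clusters meet $U$, no edge of $F_U$ joins them. Otherwise, the new edge attaches a connected cluster avoiding $U$ to one component of the other cluster. In both cases the claim is preserved.

Taking $S=V$ gives the first statement. Part (b) follows because paths in a forest are unique. ∎

**Lemma 4.** The set $X=\mathrm{Prune}(U)$ contains $L\cup U$ and contains $P_v$ for every $v\in X$. Moreover,

$$c(F_U[X])+2Y(V\setminus X)\le 2Y(V\setminus U).$$

*Proof.* Only dead sets avoiding $U$ are removed, so $X\supseteq L\cup U$. Root each tree of $F_U$ at its vertex in $U$. We claim that $X$ is always closed under taking parents.

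Suppose this holds, and let $S$ avoid $U$ and meet $X$. Following $P_v$ from some $v\in S\cap X$, we see that $S$ cuts an edge of $F_U[X]$ whose child endpoint is in $S$. If $S$ is removed, this is the only edge of $F_U[X]$ that it cuts. Hence no vertex of $X\setminus S$ has its parent in $S$, which proves the claim.

Let $H=F_U[X]$ for the final $X$. By the same observation, every dead set that avoids $U$ and meets $X$ cuts an edge of $H$. Since pruning has stopped, it cuts at least two.

Now fix a moment of the growth phase. Among the current clusters that avoid $U$ and meet $X$, let $m$ be active and $m'$ inactive. Call an edge of $H$ *crossing* if it joins two different current clusters.

By Lemma 3(b), the child endpoint of a crossing edge lies in one of these $m+m'$ clusters. By Lemma 3(a), each of them is a subtree, so only one of its vertices has a parent outside it. There are therefore at most $m+m'$ crossing edges. At least $2m'$ of their endpoints, counted with multiplicity, lie in inactive clusters. So the total load on $H$ grows at rate at most $2m$.

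Integrating over time and using Lemma 1(a),

$$c(H)\le 2\sum_{S\cap U=\emptyset,\ S\cap X\ne\emptyset}y_S=2Y(V\setminus U)-2Y(V\setminus X).\qquad∎$$

For $U=\{r\}$ we have $F_U=F$, and $F[X]$ is a tree containing $r$. We call this solution $\mathrm{GW}_\beta$.

## 3 The Algorithm

> **Algorithm 1.**
>
> 1. Run the GW algorithm with $\beta=2$ to obtain $\mathrm{GW}_2$.
> 2. Run it with $\beta=p$ to obtain $\mathrm{GW}_p$ and the live set $L$.
> 3. Let $\mathrm{ST}=\mathrm{SteinerTree}(G,L)$.
> 4. Return the cheapest of the three solutions, evaluated with the original penalties $\pi$.

### 3.1 Analysis

Fix an optimal tree $T^*$, and from now on let $U=V(T^*)$. Write $c^*=c(T^*)$ and $\pi^*=\pi(V\setminus U)$, so that $\mathrm{OPT}=c^*+\pi^*$. The next definition and three lemmas concern one run of the GW algorithm with any $\beta\in[1,2]$.

**Definition 5.** Among the clusters not containing $r$, let $z_0$, $z_1$, and $z_2$ be the total $y$-value of those that cut no edge, exactly one edge, and at least two edges of $T^*$, respectively.

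A cluster without $r$ cuts no edge of $T^*$ exactly when it avoids $U$. Hence $z_0=Y(V\setminus U)$. We begin with lower bounds on the optimum.

**Lemma 6.** We have $\pi^*\ge\beta z_0$ and $c^*\ge z_1+2z_2$.

*Proof.* Apply Lemma 1(b) to $V\setminus U$, and sum Lemma 1(a) over the edges of $T^*$. ∎

Next we bound the GW solution.

**Lemma 7.** We have $\mathrm{cost}(\mathrm{GW}_\beta)\le 2c^*+\frac{2}{\beta}\pi^*-2z_2$.

*Proof.* Let $X=\mathrm{Prune}(\{r\})$. Its complement is a union of dead sets, so $\pi(V\setminus X)=\beta Y(V\setminus X)\le 2Y(V\setminus X)$. Lemma 4, applied to $\{r\}$, gives

$$\mathrm{cost}(\mathrm{GW}_\beta)\le 2Y(V\setminus\{r\})=2(z_0+z_1+z_2).$$

By Lemma 6, $z_0\le\pi^*/\beta$ and $z_1+z_2\le c^*-z_2$. ∎

The main lemma bounds the cost of connecting the live vertices together with the growth inside the dead ones.

**Lemma 8.** We have $\operatorname{smt}(L)+Y(K)\le c^*+3z_0+z_2$.

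*Proof.* Let $A\subseteq U$ be the set of anchors of live vertices, and note that $r\in A$. Let $T'$ be the smallest subtree of $T^*$ containing $A$. The paths $P_v$ for $v\in L$ connect $L$ to $T'$. By Lemma 4, their union costs at most $2z_0$. Hence

$$\operatorname{smt}(L)\le c(T')+2z_0. \tag{1}$$

We now bound $Y(K)$. A cluster $S\subseteq K$ does not contain $r$, so it is of at least one of the following four types.

1. *$S$ avoids $U$.* These clusters contribute $Y(K\setminus U)$.

2. *$S$ cuts at least two edges of $T^*$.* These contribute at most $z_2$.

3. *$S$ cuts exactly one edge $e$ of $T^*$ and avoids $A$.* The component of $T^*-e$ without $r$ lies inside $S$. It therefore avoids $A$, and so $e\notin T'$. By Lemma 1(a), these clusters contribute at most $c^*-c(T')$.

4. *$S$ meets $A$.* Consider a moment at which $S$ is growing. Choose a live vertex $v$ whose anchor $u$ lies in $S$, and let $S'$ be the current cluster of $v$. Since $v$ is live, $S'$ is growing and $S'\not\subseteq K$. In particular $S'\ne S$, so $u\notin S'$, and Lemma 3(b) shows that $S'$ avoids $U$.

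   By Lemma 3(a), every vertex of $S'$ has anchor $u$. Thus $S'$ determines $u$, and hence $S$. So at every moment, the growing clusters of type 4 map injectively to growing clusters that avoid $U$ and are not contained in $K$. Integrating over time, type 4 contributes at most $z_0-Y(K\setminus U)$.

Adding the four contributions gives

$$Y(K)\le z_0+z_2+c^*-c(T'). \tag{2}$$

The lemma is the sum of (1) and (2). ∎

**Corollary 9.** With $z_2$ taken from the run with $\beta=p$, we have $\mathrm{cost}(\mathrm{ST})\le p\,c^*+3\pi^*+p\,z_2$.

*Proof.* The solution pays penalties only in $K$, and $\pi(K)=pY(K)$ by Lemma 1(b). Its cost is therefore at most $p\,(\operatorname{smt}(L)+Y(K))$. Apply Lemma 8 and use $p\,z_0\le\pi^*$. ∎

### 3.2 Finding the Approximation Factor

**Theorem 10.** Algorithm 1 is a polynomial-time $\frac{16-4p}{10-3p}$-approximation for PCST. In particular, PCST has a polynomial-time $1.7899$-approximation.

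*Proof.* Let $z_2$ refer to the run with $\beta=p$. Lemma 7 and Corollary 9 give the following bounds. In the first, we have dropped the nonpositive last term of Lemma 7.

$$
\begin{aligned}
\mathrm{cost}(\mathrm{GW}_2)&\le 2c^*+\pi^*,\\
\mathrm{cost}(\mathrm{GW}_p)&\le 2c^*+\tfrac{2}{p}\pi^*-2z_2,\\
\mathrm{cost}(\mathrm{ST})&\le p\,c^*+3\pi^*+p\,z_2 .
\end{aligned}
\tag{3}
$$

Multiply them by $8-4p$, $p$, and $2$, respectively, and add. The terms in $z_2$ cancel, and both $c^*$ and $\pi^*$ get the coefficient $16-4p$. The multipliers are nonnegative and sum to $10-3p$. Hence the cheapest solution costs at most $\frac{16-4p}{10-3p}\,\mathrm{OPT}$.

For $p=1.3863>\ln 4$, the factor is $10.4548/5.8411<1.7899$.

A GW run creates fewer than $2|V|$ clusters, and each of them dies at most once and is pruned at most once. So both runs take polynomial time, as does the single call to $\mathrm{SteinerTree}$. ∎

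## 4 Necessities in the Algorithm

Let $p=1.3863$ and normalize $\mathrm{OPT}=1$. No two of the bounds in (3) suffice for the factor $1.7994$, as the following values show.

| Omitted solution | $(c^*,\pi^*,z_2)$ | Smaller remaining bound |
|---|---|---|
| $\mathrm{ST}$ | $(1,\,0,\,0)$ | $2$ |
| $\mathrm{GW}_p$ | $(1,\,0,\,1/2)$ | $2$ |
| $\mathrm{GW}_2$ | $(0.72,\,0.28,\,0)$ | above $1.83$ |

These values show limits of the bounds. They are not lower-bound instances for the algorithm.

### 4.1 The Iterative Algorithm Revisited

Theorem 10 shows that recursion is unnecessary. Our lemmas also give a short proof of the guarantee for the specific algorithm of [1].

That algorithm computes $\mathrm{GW}_\beta$ and $\mathrm{ST}$ from one run with $\beta=1.252$. If $\pi(K)>0$, it obtains a third solution $\mathrm{IT}$ by recursing on the instance in which the penalties on $K$ are set to zero. It returns the cheapest solution. The weights below are those of [1].

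**Theorem 11** ([1]). For $p=1.3863$, this algorithm has approximation factor $\alpha=1.7994$.

*Proof.* We use induction on the number of positive penalties. By (1) and Lemma 6, $\mathrm{cost}(\mathrm{ST})\le p\,(c^*+2\pi^*/\beta)+\pi(K)$. Both $0.77+0.187p$ and $(0.77+0.374p)/\beta$ are below $0.572\alpha$. Together with Lemma 7, this gives

$$0.385\,\mathrm{cost}(\mathrm{GW}_\beta)+0.187\,\mathrm{cost}(\mathrm{ST})\le 0.572\,\alpha\,\mathrm{OPT}-0.77z_2+0.187\,\pi(K). \tag{4}$$

If $\pi(K)=0$, we are done. Otherwise, let $s$ be the total $y$-value of the clusters inside $K$ that cut exactly one edge of $T^*$, and let $t=s+Y(K\setminus U)$. Then $\pi(K)\le\beta(t+z_2)$.

As in type 3 of Lemma 8, the smallest subtree of $T^*$ containing $L\cap U$ costs at most $c^*-s$. In the new instance, its penalty is at most $\pi^*-\pi(K\setminus U)\le\pi^*-Y(K\setminus U)$. So the new optimum is at most $\mathrm{OPT}-t$, and induction gives

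$$\mathrm{cost}(\mathrm{IT})\le\alpha(\mathrm{OPT}-t)+\pi(K).$$

Adding $0.428$ times this inequality to (4) bounds a weighted average of the three costs by

$$\alpha\,\mathrm{OPT}+(0.615\beta-0.77)\,z_2+(0.615\beta-0.428\alpha)\,t .$$

This is at most $\alpha\,\mathrm{OPT}$, because $0.615\beta<0.77<0.428\alpha$. ∎

## A Proof of Lemma 1

(a) The load of $e$ grows only while its endpoints lie in different current clusters. Once the load reaches $c(e)$, the endpoints are merged before any further growth. An edge enters $F$ only when its load equals its cost.

(b) Every cluster $S$ satisfies $\beta Y(S)\le\pi(S)$. Indeed, $Y$ and $\pi$ both add up at a merge, $S$ stops growing once equality holds, and $Y(S)$ does not change after $S$ ceases to be current. For a dead set, equality holds.

The maximal clusters inside $Q$ partition $Q$, and every cluster inside $Q$ lies in one of them. Summing over them gives $\beta Y(Q)\le\pi(Q)$. If $Q$ is a union of dead sets, then the maximal dead sets inside $Q$ partition it, and summing over these gives $\pi(Q)\le\beta Y(Q)$. ∎
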